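\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Out}{Out}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\numberwithin{equation}{section}

\begin{document}
\title{Which K\"ahler groups lie in surface braid groups?}
\author{Claude}
\date{Autonomous unpublished manuscript}

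\begin{abstract}
We determine, up to finite index, which K\"ahler groups embed in the
$n$-strand braid group of a given Riemann surface. They are the ones
that split as the product of $\Z^r$ and a full subdirect product of $k$
surface groups, where $k$ and $r$ satisfy two explicit inequalities.
This comes from a factorization theorem for arbitrary homomorphisms from
K\"ahler groups to pure braid groups. We also show that a K\"ahler
normal subgroup of a pure braid group with at least 2 strands is central.
\end{abstract}

\maketitle

A group is K\"ahler if it is the fundamental group of a compact K\"ahler
manifold. Let $X$ be a Riemann surface, let $C_n(X)$ be the space of
ordered $n$-tuples of distinct points of $X$, and let
$P_n(X)=\pi_1(C_n(X))$ and $B_n(X)=\pi_1(C_n(X)/S_n)$ be the pure and
full braid groups. Arapura \cite{arapura} proved that for $n\ge 2$ these
groups are not K\"ahler, apart from the finite groups that occur when
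$X=\PP^1$ and $n\le 3$. They do contain many K\"ahler groups, and the
purpose of this paper is to say which ones, for every $X$ and $n$.

By a surface group we mean the fundamental group of a compact Riemann
surface of genus at least $2$. A subgroup of a direct product is a full
subdirect product if it projects onto each factor and meets each factor
nontrivially. Let us say that a group has \emph{type $(k,r)$} if it has
a subgroup of finite index isomorphic to $\Z^r\times L$, where $L$ is a
full subdirect product of $k\ge 0$ surface groups. The main result,
theorem~\ref{thm:main}, says that for $n\ge2$, a K\"ahler group has a
finite index subgroup that embeds in $B_n(X)$ if and only if it has type
$(k,r)$ with
\begin{equation}\label{eq:bounds}
3k\le n-\chi(X)\qquad\text{and}\qquad 2k+r\le d_n(X).
\end{equation}
Here $\chi(X)=-\infty$ if $\pi_1(X)$ is not finitely generated, and
$$
d_n(X)=\begin{cases}
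\max(n-3,0)&\text{if } X=\PP^1,\\
n-1&\text{if $X$ is $\C$ or the disk},\\
n+1&\text{if $X$ is an elliptic curve},\\
n&\text{otherwise.}
\end{cases}
$$
For example, all K\"ahler subgroups of the Artin braid group $B_n(\C)$
are virtually fundamental groups of products of curves if and only if
$n\le 9$ (corollary~\ref{cor:small}). Theorem~\ref{thm:normal} says that
a K\"ahler normal subgroup of $P_n(X)$ is central; Arapura's theorem is
the case of the whole group. Both theorems apply equally to quotients of
K\"ahler groups by finitely generated normal subgroups. We do not
address the separate problem of deciding which subdirect products of
surface groups are K\"ahler, for which see \cite{dg,li}.

The classification rests on theorem~\ref{thm:factor}, which describes
all homomorphisms $\pi_1(M)\to P_n(X)$ with $M$ compact K\"ahler. Each
one factors through a finite index subgroup of the product of $H_1(M)$
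and the orbifold groups of some fibrations of $M$ over curves. The idea
is to regard braids as mapping classes and to cut the punctured surface
into pieces on which $\pi_1(M)$ acts irreducibly. When the action on a
piece is not cyclic, a theorem of Daskalopoulos and Mese \cite{dm} gives
a pluriharmonic map to its Teichm\"uller space. Configuration spaces of
curves contain no compact subvarieties of complex dimension $2$, and
this forces the map to come from a fibration. The cutting loses track of
Dehn twists, which are recovered by showing that certain Euler classes
vanish.

The closest earlier result of this shape is due to Py \cite{py}, who
showed that homomorphisms from K\"ahler groups to Coxeter groups
virtually factor through products of surface groups and abelian groups.
It belongs to a line of work of Delzant, Gromov and Py \cite{dg,dp}
based on cuts and actions on trees or cube complexes, which we do not
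use. Hain \cite{hain} showed that various mapping class groups of genus
at most $3$ are not K\"ahler. The sources of individual arguments are
indicated as we go along.

Manifolds are connected, and base points are usually suppressed. We
write $\cd$ and $\vcd$ for cohomological dimension and virtual
cohomological dimension. Two standard facts about a nontrivial normal
subgroup of a surface group will be used freely: its centralizer is
trivial, and it has finite index if it is finitely generated. By the
first, an iterated commutator of finitely many such subgroups is
nontrivial, and so is their intersection.

\section{Some topological properties of braid groups}

Only the topological type of $X$ matters here. When $X\ne\PP^1$, the
fibrations of Fadell and Neuwirth \cite{fn} give exact sequences
\begin{equation}\label{eq:FN}
1\to P_{n-m}(X-\{x_1,\ldots,x_m\})\to P_n(X)\to P_m(X)\to 1.
\end{equation}
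Hence $\cd P_n(X)\le n$ if $X$ is noncompact, and $\cd P_n(X)\le n+1$ if
$X$ is compact of positive genus.

If $\chi(X)\ge 0$, then $X$ is homeomorphic to $\PP^1$, $\C$, $\C^*$ or
an elliptic curve. Put $m=3,2,1,1$ respectively. Then $C_m(X)$ carries a
simply transitive action of $PGL_2(\C)$, the affine group, $\C^*$ or the
elliptic curve. So for $n\ge m$,
\begin{equation}\label{eq:split}
P_n(X)\cong A_0\times P_{n-m}(X'),\qquad
A_0=\Z/2\Z,\ \Z,\ \Z,\ \Z^2,
\end{equation}
where $X'$ is the complement of $m$ points. Note that $\chi(X')=-1$ and
\begin{equation}\label{eq:numbers}
n-\chi(X)=(n-m)-\chi(X'),\qquad d_n(X)=n-m+\rank A_0.
\end{equation}

Call a compact subsurface of $X$ essential if none of its boundary
circles bounds a disk in $X$. The following is well known; compare
\cite{pr}.

\begin{lemma}\label{lemma:sub}
If $W_1,\ldots,W_l$ are disjoint essential subsurfaces of $X\ne\PP^1$
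and $n=\sum n_i$, then $\prod P_{n_i}(W_i)\to P_n(X)$ is injective.
\end{lemma}

\begin{proof}
Forget one point of some $W_i$, and use \eqref{eq:FN} and induction.
The map on kernels is $\pi_1(W_i-F)\to\pi_1(X-F)$, where $F$ is the set
of remaining points. It is injective because $W_i$ is essential.
\end{proof}

In particular, if $\chi(X)=-\infty$, then $P_n(X)$ is an increasing
union of subgroups $P_n(W)$ with $-\infty<\chi(W)<0$.

\begin{prop}\label{prop:exist}
If $n\ge 2$ and $k,r\ge 0$ satisfy \eqref{eq:bounds}, then $P_n(X)$
contains $\Z^r\times\Pi^k$ for some surface group $\Pi$.
\end{prop}

\begin{proof}
The two strand pure braid group of a pair of pants is the pure mapping
class group of a sphere with $5$ punctures. Arrange these punctures in a
circle, and take the $5$ curves surrounding consecutive pairs. High
powers of their Dehn twists generate the right angled Artin group of a
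pentagon \cite{koberda}, and this contains a surface group $\Pi$
\cite{sds}. By \eqref{eq:split}, the three strand pure braid group of an
annulus contains $\Z\times\Pi$.

Suppose that $\chi(X)<0$, and that $n\ge 0$ satisfies $3k\le n-\chi(X)$
and $2k\le n$. Put $a=\min(k,-\chi(X))$, so that $n-3k+a\ge 0$. We can
choose the following disjoint essential subsurfaces: $a$ pairs of pants
with two points each, $k-a$ annuli with three points each, and $n-3k+a$
annuli with one point each. (The annuli may be parallel to one another
or to the boundaries of the pants.) Lemma~\ref{lemma:sub} gives
$\Z^{n-2k}\times\Pi^k\subset P_n(X)$, which settles this case.

Suppose that $\chi(X)\ge0$. There is nothing to prove for $P_2(\PP^1)$,
so we can use \eqref{eq:split}. The first inequality reads
$3k\le n-m+1$, and it implies $2k\le n-m$. Thus $P_{n-m}(X')$ contains
$\Z^{n-m-2k}\times \Pi^k$, and we conclude by \eqref{eq:numbers}.
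\end{proof}

We turn to mapping class groups, for which our reference is \cite{fm}.
Let $S$ be the complement of a finite set of punctures in a closed
oriented surface $\bar S$, with $\chi(S)<0$. Let $\PMod(S)$ be the group
of orientation preserving mapping classes that fix each puncture, and
let $\cI(S)$ be the kernel of its action on $H_1(\bar S)$. If
$-\infty<\chi(X)<0$ and $S=X-\{x_1,\ldots,x_n\}$, there is the Birman
sequence
\begin{equation}\label{eq:birman}
1\to P_n(X)\to \PMod(S)\stackrel{q}{\to}\PMod(X)\to 1.
\end{equation}
So $P_n(X)\subset \cI(S)$. By a theorem of Kra \cite{kra}, $P_n(X)$
contains pseudo-Anosov elements when $n\ge 1$.

It will be convenient to work with $\cI(S)$, because it behaves well
under cutting. A multicurve $\cC$ is a possibly empty set of disjoint,
pairwise nonisotopic simple closed curves in $S$, none of which bounds a
disk or a once punctured disk. We call the components $Y$ of its
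complement the pieces, and regard them as punctured surfaces. They
satisfy $\chi(Y)<0$ and $\sum\chi(Y)=\chi(S)$. Let $E\subset\PMod(S)$ be
the subgroup preserving each curve of $\cC$ and each of its sides.
Restriction $h\mapsto (h_Y)$ gives a central extension
\begin{equation}\label{eq:cut}
1\to A\to E\to \prod_Y\PMod(Y)\to 1,
\end{equation}
where $A\cong\Z^{\cC}$ has the Dehn twists along $\cC$ as a basis
\cite[\S 3.6]{fm}.

We need the class of this extension. Replacing a puncture $x$ of $Y$ by
a boundary circle gives a central extension of $\PMod(Y)$ by the
boundary twist. Let $e_x\in H^2(\PMod(Y),\Z)$ be its class. Each
$c\in\cC$ gives rise to two punctures $c',c''$. The group $E$ is
obtained from the product of the mapping class groups of the bordered
pieces by identifying the boundary twists at $c'$ and $c''$. So the
$c$-component of the class of \eqref{eq:cut} is $e_{c'}+e_{c''}$. We
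record two cases.
\begin{enumerate}
\item[(E1)] If $Y$ has genus $0$, then $e_x=0$. Indeed, the extension is
a pure Artin braid group, and it is split by \eqref{eq:split}.
\item[(E2)] If $Y=X-\{x\}$, with $X$ compact of genus at least $2$, the
extension restricts over $\pi_1(X)\subset\PMod(Y)$ to the fundamental
group of the unit tangent bundle \cite[\S 4.2.5]{fm}. So $e_x$ is
nonzero in the real cohomology of every finite index subgroup of
$\pi_1(X)$.
\end{enumerate}

\begin{lemma}\label{lemma:torelli}
\-
\begin{enumerate}
\item The group $\cI(S)$ is torsion free.
\item If $h\in\cI(S)$ preserves $\cC$ up to isotopy, then $h\in E$, and
$h_Y\in\cI(Y)$ for every piece $Y$.
\item If $S$ has a puncture and $\chi(S)\ge -2$, then $\cI(S)$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
A nontrivial element of finite order is represented by an automorphism
of $\bar S$, for some complex structure, that fixes the punctures. If it
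acts trivially on $H_1(\bar S)$, it has exactly $\chi(\bar S)$ fixed
points by the Lefschetz formula. This contradicts $\chi(S)<0$, and
proves (1).

For (2), collapse each curve of $\cC$ in $\bar S$ to a point, obtaining
a nodal surface $S_0$ with dual graph $\Delta$. Then $H_1(S_0)$ is a
quotient of $H_1(\bar S)$, and there is an exact sequence
$$0\to\bigoplus_Y H_1(\bar Y)\to H_1(S_0)\to H_1(\Delta)\to 0.$$
So $h$ acts trivially on all three terms. It therefore fixes every
vertex of $\Delta$ whose piece has positive genus or contains a puncture
of $S$. These include all vertices of valence at most $2$. Attach a loop
at each such vertex, and extend $h$ by the identity on the loops. The
automorphism group of a finite connected graph with all valences at
least $3$ acts faithfully on $H_1$. So $h$ fixes every vertex and every
oriented edge of $\Delta$, and (2) follows.

In (3), $S$ is a sphere with $3$ or $4$ punctures, or a torus with $1$
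or $2$. The group $\cI(S)$ is trivial when $\chi(S)=-1$, and hence free
of rank $2$ when $\chi(S)=-2$ by \eqref{eq:birman}.
\end{proof}

\begin{lemma}\label{lemma:braid}
In the setting of \eqref{eq:birman}, the group $q(A)$ is free abelian.
Suppose that $h\in E$, and that for each piece $Y$ there is an element
of $E\cap P_n(X)$ whose restriction to $Y$ is $h_Y$. Then $q(h)\in q(A)$.
\end{lemma}

\begin{proof}
Discard the curves of $\cC$ that bound a disk or a once punctured disk
in $X$, and keep one from each remaining isotopy class in $X$. This
gives a multicurve $\cC'$ on $X$, and $q(A)\cong \Z^{\cC'}$ is the
kernel in the corresponding sequence \eqref{eq:cut}. Let $W$ be a piece
of $(X,\cC')$. Every curve of $\cC$ lying in $W$ bounds a disk or a once
punctured disk in $W$. These disks are nested or disjoint, since
$\chi(W)<0$. Removing them and the points $x_i$ from $W$ leaves a piece
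$Y$ of $(S,\cC)$. For any $g\in E$, the class $q(g)_W$ is obtained from
$g_Y$ by forgetting punctures. The hypothesis thus gives $q(h)_W=1$ for
all $W$.
\end{proof}

\section{Homomorphisms from K\"ahler groups factor through products}

Throughout this section, $M$ is a compact K\"ahler manifold and
$\Gamma=\pi_1(M)$. A fibration is a surjective holomorphic map
$f:M\to C$, with connected fibres, onto a compact Riemann surface. We
identify fibrations that differ by an isomorphism of the base. The
multiplicities of the fibres give $C$ an orbifold structure, and for a
smooth fibre $F$ there is an exact sequence \cite[lemma 4.2]{catanese}
\begin{equation}\label{eq:orb}
\pi_1(F)\to\Gamma\to\pi_1^{orb}(C)\to 1.
\end{equation}
Either $\pi_1^{orb}(C)$ is virtually abelian, or it is a cocompact
Fuchsian group. In the second case we say that $f$ is hyperbolic. It
then lifts to an equivariant holomorphic map from the universal cover
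$\tilde M$ to the disk.

Given distinct hyperbolic fibrations $f_i:M\to C_i$, $1\le i\le k$, put
$$\Lambda_0=H_1(M,\Z),\qquad \Lambda_i=\pi_1^{orb}(C_i),\qquad
\Lambda=\Lambda_0\times\Lambda_1\times\ldots\times\Lambda_k,$$
and let $\theta=(\theta_0,\ldots,\theta_k):\Gamma\to\Lambda$ be the
natural map. Each $\theta_i$ is onto.

\begin{thm}\label{thm:factor}
Let $X$ be a Riemann surface, and let $\phi:\Gamma\to P_n(X)$ be any
homomorphism. There are distinct hyperbolic fibrations $f_1,\ldots,f_k$
of $M$, with $k\ge0$, a subgroup $\Lambda'\subset\Lambda$ of finite
index containing $\theta(\Gamma)$, and a homomorphism
$\psi:\Lambda'\to P_n(X)$ such that $\phi=\psi\circ\theta$.
\end{thm}

The proof occupies the rest of the section. Let $\cT(S)$ be the
Teichm\"uller space of $S$. Its Weil-Petersson metric is real analytic
with negative sectional curvature, and its geodesics are distance
minimizing, because the completion is nonpositively curved in the sense
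of Alexandrov; see \cite{dm,dw} and the references there. A subgroup of
$\PMod(S)$ is irreducible if it preserves no nonempty multicurve. It is
sufficiently large if it contains two pseudo-Anosov elements with
different pairs of fixed projective foliations. An irreducible subgroup
is finite, virtually infinite cyclic, or sufficiently large, and in the
last case it contains a nonabelian free group \cite{ivanov,mp}. By
lemma~\ref{lemma:torelli}, an irreducible subgroup of $\cI(S)$ is
therefore cyclic or sufficiently large.

The analytic input is the compact case of \cite[cor 1.3]{dm}, which
incorporates the existence theorem of \cite{dw}. The finite energy
hypothesis made there is automatic for compact $M$.

\begin{thm}[Daskalopoulos-Mese]\label{thm:dm}
If $\phi:\Gamma\to\PMod(S)$ has sufficiently large image, there is a
$\phi$-equivariant pluriharmonic map $\tilde M\to\cT(S)$. If its real
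rank is at least $3$ at some point, then it is holomorphic or
antiholomorphic.
\end{thm}

By lemma~\ref{lemma:torelli}, $N(S)=\cT(S)/\cI(S)$ is a complex manifold
with fundamental group $\cI(S)$. The end of the next proof is a
geometric counterpart of the use of the diagonal in \cite{arapura}.

\begin{lemma}\label{lemma:rank}
A holomorphic map $u$ from a compact complex manifold to $N(S)$ has
complex rank at most $1$ everywhere.
\end{lemma}

\begin{proof}
Let $S$ have genus $g$ and $p$ punctures. If $g=0$, then
$N(S)=C_{p-3}(\C-\{0,1\})$, so $u$ is constant. If $g=1$, then $N(S)$
maps holomorphically to the upper half plane, and the fibres are
configuration spaces of once punctured elliptic curves. Again $u$ is
constant.

Let $g\ge 2$. The period map from $N(\bar S)$ to the Siegel space has
finite fibres by Torelli's theorem, and the Siegel space is isomorphic
to a bounded domain. So $u$ maps into one fibre of the forgetful map
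$N(S)\to N(\bar S)$. This fibre is $C_p(C)$ for a compact Riemann
surface $C$. Write $u=(u_1,\ldots,u_p)$. For $i\ne j$, the image of
$(u_i,u_j)$ is an analytic subset of $C\times C$ that misses the
diagonal, so it has dimension at most $1$. Thus $du_i\wedge du_j=0$ for
all $i,j$.
\end{proof}

The next argument is adapted from Totaro \cite{totaro}.

\begin{lemma}\label{lemma:pencil}
Suppose that an open subset of $M$ is diffeomorphic to the product of a
manifold and a disk, and that the slices $D_t$, for $t$ in the disk, are
compact connected complex hypersurfaces. Then there is a fibration of
$M$ which is constant on every $D_t$.
\end{lemma}

\begin{proof}
Let $T$ be the cokernel of $\Alb(D_0)\to\Alb(M)$. The map $M\to T$ is
null homotopic on each $D_t$, and hence constant on it. So it has
complex rank at most $1$ on an open set, and therefore everywhere. If
$T\ne 0$, this map is not constant, and we take its Stein factorization.

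If $T=0$, then $\Pic^0(M)\to\Pic^0(D_0)$ has finite kernel. For distinct
$s,t\ne0$, the divisors $D_s$ and $D_t$ are homologous and disjoint from
$D_0$, so $\OO(D_s-D_t)$ lies in this kernel. Hence there is a
holomorphic map $M\to\PP^1$ with zero set $D_s$ and polar set $D_t$. It
is constant on the other slices, since they avoid the poles. Again we
take the Stein factorization.
\end{proof}

Factorization theorems for harmonic maps of rank $2$ go back to Jost-Yau
\cite{jy} and Carlson-Toledo \cite{ct}. We prove the version that we
need.

\begin{prop}\label{prop:irred}
If $\phi:\Gamma\to\cI(S)$ has sufficiently large image, then it factors
through $\Gamma\to\pi_1^{orb}(C)$ for a hyperbolic fibration $M\to C$.
\end{prop}

\begin{proof}
Theorem~\ref{thm:dm} gives a pluriharmonic map $u:M\to N(S)$ inducing
$\phi$. It is real analytic, because it is harmonic for the Euclidean
metric in any holomorphic chart. By lemma~\ref{lemma:rank}, applied to
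$M$ and to its conjugate, $u$ has real rank at most $2$. If the rank
were at most $1$ everywhere, the lift $\tilde M\to\cT(S)$ would have
image in a geodesic \cite[thm 3]{sampson}. Then $\phi(\Gamma)$ would act
freely by isometries on an interval, which is impossible since it
contains a nonabelian free group. So the maximal rank is $2$.

We claim that $\ker du$ is a complex hyperplane wherever the rank is
$2$. In holomorphic coordinates, pluriharmonicity means that
$\nabla_{\bar\partial_j}du(\partial_i)=0$. Therefore the complexified
curvature tensor of $N(S)$ satisfies
$$R\big(du(\bar\partial_j),du(\bar\partial_l)\big)\,du(\partial_i)=0.$$
Let $V$ be the real plane $du(T_xM)$. If $du(T_x^{1,0}M)$ were all of
$V\otimes\C$, the sectional curvature of $V$ would vanish. So
$du(T^{1,0}_xM)$ is a complex line. The kernel of $du$ on $T_x^{1,0}M$
and its conjugate then span $(\ker du)\otimes\C$, by a dimension count.
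This proves the claim.

Let $Z\subset M$ be the set where the rank is at most $1$. By Sard's
theorem in the form \cite[3.4.3]{federer}, $u(Z)$ has Hausdorff
dimension at most $1$. So we can choose $y\in u(M)-u(Z)$. Let $D_0$ be a
component of $u^{-1}(y)$. It is compact, and $u$ has constant rank $2$
near it. By the constant rank theorem, the plane
$du(T_xM)\subset T_yN(S)$ is independent of $x\in D_0$. Choose a smooth
map $\pi$ from a neighbourhood of $y$ to $\R^2$ whose differential is an
isomorphism on this plane. Near $D_0$, the map $\pi\circ u$ is a
submersion, and its differential has the same kernel as $du$. By
Ehresmann's theorem, a neighbourhood of $D_0$ is a product of $D_0$ and
a disk, with $u$ constant on the slices $D_t$. The slices are complex
hypersurfaces by the claim.

Let $f:M\to C$ be the fibration given by lemma~\ref{lemma:pencil}. The
union of its smooth fibres is connected. On this set, the restriction of
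$du$ to $\ker df$ is real analytic and vanishes on a nonempty open
subset. So it vanishes identically, and $u$ is constant on the smooth
fibres. By \eqref{eq:orb}, $\phi$ factors through $\pi_1^{orb}(C)$. This
group is then not virtually abelian, so $f$ is hyperbolic.
\end{proof}

\begin{lemma}\label{lemma:two}
Let $f_1,\ldots,f_k$ be distinct hyperbolic fibrations, and let $\eta_i$
generate $H^2(\Lambda_i,\R)$ for $1\le i\le k$.
\begin{enumerate}
\item The images of the $\eta_i$ in $H^2(M,\R)$ are nonzero, and any two
are linearly independent.
\item For distinct $i,j\ge 1$, the group $\theta_j(\ker\theta_i)$ is
infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
After scaling, the image of $\eta_i$ is represented by the pullback
$\omega_i$ of the Poincar\'e area form. This is a nonzero semipositive
$(1,1)$-form with $\omega_i^2=0$. For $i\ne j$, the form
$df_i\wedge df_j$ is not identically zero, since the fibrations are
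distinct and have connected fibres. If $\kappa$ is a K\"ahler form and
$l=\dim_\C M$, we get
$$\int_M\omega_i\wedge\kappa^{l-1}>0,\qquad
\int_M\omega_i\wedge\omega_j\wedge\kappa^{l-2}>0\quad(i\ne j),$$
and (1) follows. If (2) failed, then on a finite cover of any smooth
fibre of $f_i$, the map $f_j$ would lift to the disk. So $f_j$ would be
constant on these fibres, giving $df_i\wedge df_j=0$.
\end{proof}

The proof of the theorem uses the vanishing of an extension class. For
related results on extensions of surface groups by abelian groups, see
\cite{bz}. Note that we only have independence of pairs in
lemma~\ref{lemma:two}. This suffices because a curve has two sides.

\begin{proof}[Proof of theorem~\ref{thm:factor}]
Since $\Gamma$ is finitely generated, we can assume that $\chi(X)$ is
finite. If $\chi(X)\ge 0$, then $P_n(X)$ is trivial or \eqref{eq:split}
applies, and the component of $\phi$ in $A_0$ factors through
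$\Lambda_0$. So we can assume that $\chi(X)<0$. Put
$S=X-\{x_1,\ldots,x_n\}$, and view $\phi$ as a map to $\cI(S)$.

Choose a maximal multicurve $\cC$ preserved by $\phi(\Gamma)$. By
lemma~\ref{lemma:torelli}, $\phi(\Gamma)\subset E$, and we get
homomorphisms $\phi_Y:\Gamma\to\cI(Y)$. Their images are irreducible by
maximality. If $\phi_Y$ has cyclic image, it factors through $\theta_0$.
Otherwise, proposition~\ref{prop:irred} provides a hyperbolic fibration,
to which we say that $Y$ is \emph{attached}. Let $f_1,\ldots,f_k$ be the
distinct fibrations so obtained. We can then write
$\phi_Y=\rho_Y\circ\theta$, where $\rho_Y:\Lambda\to\cI(Y)$ has the same
image as $\phi_Y$. It factors through the projection to $\Lambda_i$ if
$Y$ is attached to $f_i$, and through the projection to $\Lambda_0$ in
the cyclic case.

Pulling \eqref{eq:cut} back gives a central extension of $\Lambda$ by
$A$,
$$\tilde\Lambda=\{(\lambda,h)\in\Lambda\times E\mid
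h_Y=\rho_Y(\lambda)\text{ for all }Y\}.$$
If $Y',Y''$ are the pieces on the two sides of $c\in\cC$, the
$c$-component of its class is
$\epsilon_c=\rho_{Y'}^*e_{c'}+\rho_{Y''}^*e_{c''}$. In real cohomology,
a cyclic piece contributes zero to this sum, and a piece attached to
$f_i$ contributes a multiple of $\eta_i$. So $\epsilon_c$ is a linear
combination of at most two of the $\eta_i$. On the other hand,
$\tilde\theta=(\theta,\phi)$ lifts $\theta$ to $\tilde\Lambda$, so
$\theta^*\epsilon_c=0$. Lemma~\ref{lemma:two} now shows that
\begin{equation}\label{eq:euler}
\rho_{Y'}^*e_{c'}+\rho_{Y''}^*e_{c''}=0\quad\text{in }H^2(\Lambda,\R)
\text{ for every }c\in\cC.
\end{equation}

Consequently the extension splits after pushing it out to $A\otimes\Q$.
This means that the inclusion $A\subset A\otimes\Q$ extends to a
homomorphism $\alpha:\tilde\Lambda\to A\otimes\Q$. The map
$\alpha\circ\tilde\theta$ factors through $\theta_0$. After subtracting
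from $\alpha$ a homomorphism pulled back from $\Lambda_0$, we can assume
that $\alpha\circ\tilde\theta=0$. Then $\ker\alpha$ contains
$\tilde\theta(\Gamma)$, and it projects isomorphically onto the kernel
$\Lambda'$ of the induced map $\Lambda\to (A\otimes\Q)/A$. This has
finite index, since $\Lambda$ is finitely generated. The composite
$\psi_1:\Lambda'\cong\ker\alpha\to E$ satisfies
$\psi_1\circ\theta=\phi$.

It remains to make the image lie in $P_n(X)$. By
lemma~\ref{lemma:braid}, $q\circ\psi_1$ takes values in the free abelian
group $q(A)$. Choose a section $\sigma:q(A)\to A$, and set
$$\psi(\lambda)=\psi_1(\lambda)\,\sigma(q\psi_1(\lambda))^{-1}.$$
This is a homomorphism because $A$ is central in $E$. It takes values in
$E\cap\ker q$, and it agrees with $\psi_1$ on $\theta(\Gamma)$. We note
for later use that $\psi(\lambda)_Y=\rho_Y(\lambda)$.
\end{proof}

\begin{rmk}
Until the last paragraph, we used only that $\phi$ takes values in
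$\cI(S)$. So every homomorphism $\Gamma\to\cI(S)$ factors in the same
way, provided that $\psi$ is allowed to take values in $\PMod(S)$.
\end{rmk}

\section{K\"ahler subgroups of braid groups of Riemann surfaces}

Let $\cK$ be the class of quotients of K\"ahler groups by finitely
generated normal subgroups. It contains all K\"ahler groups, and it is
closed under passing to subgroups of finite index. We can now state the
main theorem.

\begin{thm}\label{thm:main}
Let $X$ be a Riemann surface, let $n\ge2$, and let $G\in\cK$. Then some
finite index subgroup of $G$ embeds in $B_n(X)$ if and only if $G$ has
type $(k,r)$ with
$$3k\le n-\chi(X)\qquad\text{and}\qquad 2k+r\le d_n(X).$$
\end{thm}

\begin{rmk}
The type is unique when it exists: $r$ is the rank of the centre of any
finite index subgroup of $\Z^r\times L$, and $k+r$ is the largest rank
of an abelian subgroup. Every type with $r$ even is realized by the
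fundamental group of a product of compact Riemann surfaces.
\end{rmk}

\begin{cor}\label{cor:small}
Let $n\ge 2$. If $n-\chi(X)\le 8$ or $d_n(X)\le 5$, then every K\"ahler
subgroup of $B_n(X)$ is virtually the fundamental group of a product of
compact Riemann surfaces. In all other cases, $B_n(X)$ contains a
K\"ahler group which is not of type $FP_3$.
\end{cor}

\begin{proof}
In the first case $k\le2$. A finitely presented full subdirect product
of two surface groups has finite index \cite{bhms}. So the subgroup is
virtually a product of $\Z^r$ and surface groups, and $r$ is even
because K\"ahler groups have even first Betti number. In the other
cases, $(3,0)$ satisfies \eqref{eq:bounds}. Dimca, Papadima and Suciu
\cite{dps} construct a K\"ahler group, not of type $FP_3$, as the kernel
of a map from a product of three surface groups to $\Z^2$ which is onto
on each factor. This group has type $(3,0)$.
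\end{proof}

One direction of the theorem is immediate. Any two surface groups have
isomorphic subgroups of finite index. So a group of type $(k,r)$ has a
finite index subgroup that embeds in the group $\Z^r\times\Pi^k$ of
proposition~\ref{prop:exist}.

For the other direction, we can assume that $G$ is the image of a
homomorphism $\phi:\Gamma\to P_n(X)$ with finitely generated kernel,
where $\Gamma=\pi_1(M)$ is K\"ahler. We can also assume that $G$ is
infinite and, by the comment after lemma~\ref{lemma:sub}, that $\chi(X)$
is finite. We keep all the notation from the proof of
theorem~\ref{thm:factor}. When $\chi(X)\ge0$, the surface $S$ is the
complement of $n-m$ points in $X'$, and the component of $\psi$ in $A_0$
factors through $\Lambda_0$. In every case $S$ has a puncture and
$-\chi(S)=n-\chi(X)$. The next three lemmas complete the proof.

\begin{lemma}\label{lemma:type}
There are finite index subgroups $Q_i\subset\Lambda_i\cap\Lambda'$, with
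$Q_1,\ldots,Q_k$ surface groups, such that $\psi$ is injective on
$Q_1\times\ldots\times Q_k$ and
$$H:=\psi(Q_0\times\ldots\times Q_k)=B\times Q_1\times\ldots\times Q_k,
\qquad B=\psi(Q_0)\cong\Z^s.$$
The group $G$ has type $(k,r)$ with $r\le s$.
\end{lemma}

\begin{proof}
Choose $Q_i\subset\Lambda_i\cap\Lambda'$ of finite index so that
$\psi(Q_0)$ is torsion free and the others are surface groups. Let $Q$
be their product, and let $\Gamma_1=\theta^{-1}(Q)$. Replacing $Q_i$ by
$\theta_i(\Gamma_1)$ does not change $\Gamma_1$, so we can assume that
$\Gamma_1$ maps onto each $Q_i$. The group $K=\Gamma_1\cap\ker\phi$ is
finitely generated.

Fix $j\ge1$. The normal subgroups $[\Gamma_1,\Gamma_1]$ and
$\Gamma_1\cap\ker\theta_i$, $i\ne0,j$, have nontrivial images in $Q_j$
by lemma~\ref{lemma:two}. Their iterated commutator has nontrivial image
in $Q_j$ and trivial image in every other factor. So
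$N_j=\theta(\Gamma_1)\cap Q_j$ is a nontrivial normal subgroup of $Q_j$.

Let $R=Q\cap\ker\psi$, and suppose that $R$ has nontrivial projection to
$Q_j$. Then
$$1\ne[R,N_j]\subset R\cap N_j\subset\theta(K).$$
So $\theta_j(K)$ is a nontrivial finitely generated normal subgroup of
$Q_j$, and it has finite index. But if $Y$ is attached to $f_j$, then
$\rho_Y$ kills $\theta_j(K)$ and has infinite image on $\Lambda_j$. This
contradiction shows that $R\subset Q_0$, which proves the first
statement.

The group $G_1=\phi(\Gamma_1)\subset H$ has finite index in $G$. For
$j\ge 1$, it projects onto $Q_j$ and meets $Q_j$ nontrivially. Let
$Z=G_1\cap B\cong\Z^r$, and extend the inclusion $Z\subset Z\otimes\Q$
to a homomorphism $\beta:H\to Z\otimes\Q$ which is trivial on
$Q_1,\ldots,Q_k$. Then $G_1\cap\beta^{-1}(Z)=Z\times L$ has finite index
in $G_1$, where $L=G_1\cap\ker\beta$. The group $L$ embeds in
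$Q_1\times\ldots\times Q_k$. It is a full subdirect product of its
projections, which are surface groups.
\end{proof}

\begin{lemma}
We have $3k\le n-\chi(X)$.
\end{lemma}

\begin{proof}
Fix $j\ge 1$. The intersection of the groups $Q_j\cap\ker\rho_Y$ is
mapped injectively into $A$ by $\psi$. So it is an abelian normal
subgroup of $Q_j$, and hence trivial. It follows that $\rho_Y$ is
injective on $Q_j$ for some piece $Y$, which must be attached to $f_j$.
Then $\cI(Y)$ is not free, so $\chi(Y)\le-3$ by
lemma~\ref{lemma:torelli}. Different $j$ give different pieces, and
therefore $3k\le-\chi(S)$.
\end{proof}

\begin{lemma}
We have $2k+s\le d_n(X)$.
\end{lemma}

\begin{proof}
The group $H$ is torsion free with $\cd H=2k+s$. The inequality follows
from \eqref{eq:FN}, \eqref{eq:split} and \eqref{eq:numbers}, unless $X$
is compact of genus $g\ge2$. In that case we have to rule out
$\cd H=n+1$. So suppose that this holds.

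Let $p:P_n(X)\to\pi_1(X)$ record the first strand. Then
$\cd\ker p\le n-1$. Subgroups of infinite index in $\pi_1(X)$ are free,
so $p(H)$ has finite index. By Kra's theorem, $p(H)$ contains a
pseudo-Anosov class of $X-\{x_1\}$. Since $H\subset E$, every curve of
$\cC$ must bound a disk in $X$. Thus there is one piece $Y_0$ of genus
$g$, the other pieces have genus $0$, and their number is $\rank A$. For
$h\in H$, the class $p(h)$ is obtained from $h_{Y_0}$ by forgetting all
punctures but one. So $\rho_{Y_0}$ has noncyclic image, and we can
assume that $Y_0$ is attached to $f_1$.

Write $H=Q_1\times H'$, where $H'$ is the product of the other factors.
Then $\cd H'=n-1$, and $h_{Y_0}=1$ for $h\in H'$. A piece $Y$ of genus
$0$ has $\cd\PMod(Y)\le-\chi(Y)-1$. So if $Y_0$ has $l$ punctures,
\eqref{eq:cut} gives
$$n-1=\cd H'\le \rank A+\sum_{Y\ne Y_0}(-\chi(Y)-1)
=\chi(Y_0)-\chi(S)=n-l.$$
Therefore $l=1$, and $\rho_{Y_0}$ can be identified with $p$ on $Q_1$.
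It is injective there, for otherwise $\ker p$ would contain
$\Z\times H'$, which has dimension $n$. So $\rho_{Y_0}$ identifies $Q_1$
with a finite index subgroup of $\pi_1(X)$.

Since $n\ge2$, the unique puncture of $Y_0$ comes from a curve
$c\in\cC$, and the piece on the other side of $c$ has genus $0$. By (E1)
and (E2), $\epsilon_c$ is nonzero in $H^2(Q_1,\R)$. This contradicts
\eqref{eq:euler}.
\end{proof}

For normal subgroups, much more can be said.

\begin{thm}\label{thm:normal}
Let $X$ be a Riemann surface and let $n\ge2$. A normal subgroup $G$ of
$P_n(X)$ which lies in $\cK$ is central. It is trivial if $\chi(X)<0$.
\end{thm}

The only abelian groups among these $P_n(X)$ are $P_2(\C)=\Z$ and the
finite groups $P_2(\PP^1)$ and $P_3(\PP^1)$. Since $\Z$ is not K\"ahler,
taking $G=P_n(X)$ recovers the main theorem of \cite{arapura}.

\begin{proof}
As before, we can assume that $\chi(X)$ is finite. When $\chi(X)\ge0$,
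the image of $G$ in the second factor of \eqref{eq:split} is normal and
lies in $\cK$. So it is enough to prove that $G=1$ when $\chi(X)<0$,
where we now allow $n=1$ if $X$ is noncompact. Write $P=P_n(X)$, and
suppose that $G\ne1$.

The group $P$ is irreducible by Kra's theorem. An infinite normal
subgroup of an irreducible group is irreducible \cite[chap 7]{ivanov},
so $G$ is cyclic or sufficiently large. It is not cyclic, because a
cyclic group generated by a pseudo-Anosov class has virtually cyclic
normalizer. By proposition~\ref{prop:irred}, $G$ is the quotient of a
cocompact Fuchsian group by a finitely generated normal subgroup of
infinite index. Such a subgroup is trivial. Since $G$ is torsion free,
it is a surface group.

A sufficiently large group has finite centralizer, so $P/G$ embeds in
$\Out(G)$. This is an extended mapping class group. It has finite
$\vcd$, and each of its subgroups is virtually abelian or contains a
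nonabelian free group \cite{ivanov}. For an extension with surface group
kernel and finite dimensional quotient, cohomological dimensions add
\cite[thm 5.5]{bieri}. Thus
$$\vcd(P/G)=\cd P-2.$$
Suppose that $X$ is noncompact, so that $\vcd(P/G)\le n-2$. By
lemma~\ref{lemma:sub}, $P$ contains $\Z^n$, which meets $G$ in a cyclic
group. Then $P/G$ contains $\Z^{n-1}$, a contradiction.

Suppose that $X$ is compact, so that $\vcd(P/G)\le n-1$. Take the
multicurve formed by the boundaries of nested disks containing
$2,3,\ldots,n$ of the points. Its stabilizer $U$ in $P$ is a central
extension
$$1\to A\to U\stackrel{p}{\to}\pi_1(X)\to1,\qquad A\cong\Z^{n-1}.$$
By (E1) and (E2), this does not split over any subgroup of finite index.
Let $V=U\cap G$. If $V\cap A\ne1$, then $V$ is a subgroup of a surface
group with nontrivial centre, so it is cyclic. Being normal in $U$, it
lies in $A$. Then $\vcd(U/V)=n$, which is too large. So $V\cap A=1$.
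Since $U/V$ does not contain $\Z^n$, its quotient $\pi_1(X)/p(V)$ by the
central subgroup $A$ is a torsion group. Hence $U/V$ has no nonabelian
free subgroup, and it is virtually abelian. Therefore $\pi_1(X)/p(V)$ is
finite. But $V$ splits the extension over $p(V)$, a contradiction.
\end{proof}

\section{Nonorientable surfaces}

Let $W$ be a closed nonorientable surface with a finite, possibly empty,
set of points removed, and let $X$ be its orientation double cover.
Gon\c{c}alves and Guaschi \cite{gg} showed that lifting braids embeds
$B_n(W)$ in $B_{2n}(X)$. So part of the previous section carries over.

\begin{prop}
Let $n\ge 2$. Every K\"ahler subgroup of $B_n(W)$ has type $(k,r)$ for
some $k$ and $r$. The groups $P_n(W)$ and $B_n(W)$ are not K\"ahler,
unless $W$ is the projective plane and $n=2$.
\end{prop}

\begin{proof}
The first statement follows from theorem~\ref{thm:main}. Outside the
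exceptional case, the fibre of $C_n(W)\to C_{n-1}(W)$ has a finitely
generated nonabelian free fundamental group. This embeds as a normal
subgroup of $P_n(W)$, because the image of $\pi_2$ of the base is
central in it. So it suffices to show that $\Z^r\times L$ has no
finitely generated nonabelian free normal subgroup $F$, when $L$ is a
full subdirect product of surface groups $Q_1,\ldots,Q_k$.

Such an $F$ would project nontrivially to some $Q_j$. Then $F\cap Q_j$
contains $[F,L\cap Q_j]\ne1$. The kernel of $F\to Q_j$ commutes with
this nontrivial normal subgroup of $F$, so it is trivial. Thus $F$
embeds in $Q_j$ as a finitely generated normal subgroup. It then has
finite index, which is impossible for a free group.
\end{proof}

In the exceptional case the braid groups are finite, and hence K\"ahler.
Passing to the double cover loses information about the number of
strands, and we have not determined the exact analogue of
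\eqref{eq:bounds}.

\begin{quest}
For a nonorientable surface $W$, which types $(k,r)$ occur among the
K\"ahler subgroups of $B_n(W)$?
\end{quest}

\end{document}
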